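\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\title{Short proofs of Przyby{\l}o's bounds for\\ distant set distinguishing total colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Przyby{\l}o proved that a graph with large maximum degree $\Delta$ and minimum degree $\delta\ge\varepsilon\Delta$ has a proper total colouring with $\Delta+O_{r,\varepsilon}(1)$ colours in which any two vertices at distance at most $r$ see different sets of colours. We give a one-page proof with a better constant. It uses one random experiment and an induction with two union bounds. A similar induction gives a short proof of his second theorem, that $(1+o(1))\Delta$ colours suffice when $\delta\ge r+2$. It also improves the error term and weakens the hypothesis to $\delta\ge r-1$, which is best possible for $r\ge7$.
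\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph with maximum degree $\Delta$ and minimum degree $\delta$. A colouring of $V\cup E$ is a \emph{proper total colouring} if adjacent or incident elements get different colours. The least number of colours needed is $\chi''(G)$, which is at least $\Delta+1$. The \emph{palette} of a vertex $v$ is the set of colours on $v$ and on the edges at $v$.

Fix an integer $r\ge1$, and call two distinct vertices \emph{close} if their distance is at most $r$. Let $\chi''_{a,r}(G)$ be the least number of colours in a proper total colouring in which close vertices have different palettes.

\subsection*{Previous results}

Molloy and Reed~\cite{MR} proved that there is a constant $C_1\le10^{26}$ such that $\chi''(G)\le\Delta+C_1$ whenever $\Delta$ is sufficiently large. Coker and Johannson~\cite{CJ}, building on work of Hatami~\cite{Ha}, proved that $\chi''_{a,1}(G)\le\Delta+O(1)$. For general $r$, the best bounds I know of are the following two results of Przyby{\l}o~\cite[Theorems 9 and 8]{P}. The first is the main theorem of that paper.

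\begin{known}\label{A}
For every $\varepsilon\in(0,1]$ and $r\ge1$ there is $\Delta_0$ such that, if $\Delta\ge\Delta_0$ and $\delta\ge\varepsilon\Delta$, then
\[
\chi''_{a,r}(G)\le\Delta+C_1+\varepsilon^{-2}(7r+170)+r+5.
\]
\end{known}

\begin{known}\label{B}
For every $r\ge2$ there is $\Delta_0$ such that, if $\Delta\ge\Delta_0$ and $\delta\ge r+2$, then
\[
\chi''_{a,r}(G)\le\left\lceil\frac{\Delta}{\ln^4\Delta}\right\rceil
\bigl(\lceil\ln^4\Delta\rceil+5\lceil\ln^3\Delta\rceil+2\bigr)=(1+o(1))\Delta.
\]
\end{known}

He also showed that for $r\ge7$ the bound $(1+o(1))\Delta$ fails if one assumes only $\delta\ge r-2$ \cite[Observation 14]{P}.

The only proofs of Theorems~\ref{A} and~\ref{B} that I know are those in~\cite{P}. The proof of Theorem~\ref{A} has two random stages. The first uncolours edges independently and then restores the colours at overloaded vertices. This creates three kinds of exceptional vertices, each controlled by the Chernoff bound and Talagrand's inequality. The second stage repairs the exceptional vertices, so the first must also give the other palettes large symmetric differences that survive the repair. Each stage ends with the Local Lemma. The proof of Theorem~\ref{B} also has two random stages, each using the Chernoff bound and the Local Lemma.

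The edge-colouring analogues of both theorems are proved in the same way in~\cite{Pe}. Kwa\'sny~\cite{K} announced an improved bound for the edge problem in a talk; I have not seen its full statement or a proof. For edge colourings with $r=1$, Joret and Lochet~\cite{JL} used entropy compression to lower Hatami's bound $\Delta+300$ to $\Delta+19$, for large $\Delta$ and graphs without isolated edges.

\subsection*{What is new}

The main contribution is a short proof of the following statement.

\begin{theorem}\label{main}
Let $\varepsilon\in(0,1]$ and $r\ge1$, and put $k=r+2$ and $m=\lceil7k/\varepsilon\rceil$. If $\delta\ge\varepsilon\Delta$ and $\Delta\ge2^{k+m+5}(k/\varepsilon)^k$, then
\[
\chi''_{a,r}(G)\le\chi''(G)+k+m+1\le\chi''(G)+\varepsilon^{-1}(7r+14)+r+4.
\]
\end{theorem}

Substituting $\chi''(G)\le\Delta+C_1$, the inequality that defines $C_1$, gives Theorem~\ref{A} with a smaller constant. The proof has no exceptional vertices, no repair stage and no concentration inequality. We also give a short proof of a stronger form of Theorem~\ref{B}.

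\begin{theorem}\label{second}
If $r\ge2$ and $\delta\ge r-1$, then
\[
\chi''_{a,r}(G)\le\chi''(G)+24(r+1)\bigl\lceil\Delta^{r/(r+1)}\bigr\rceil
\le\Delta+O\bigl(r\Delta^{r/(r+1)}\bigr).
\]
\end{theorem}

The bound in Theorem~\ref{B} is at least $\Delta+5\Delta/\ln\Delta$, so Theorem~\ref{second} implies it. Together with Przyby{\l}o's lower bound, Theorem~\ref{second} shows that for $r\ge7$ the least minimum degree guaranteeing $(1+o(1))\Delta$ colours is exactly $r-1$.

The only result quoted in the proofs of Theorems~\ref{main} and~\ref{second} is Vizing's theorem~\cite{V}: \emph{a simple graph of maximum degree at most $D$ has a proper edge colouring with $D+1$ colours.}

\subsection*{Sources of the ideas}

Recolouring a subgraph of bounded degree with new colours is Hatami's strategy~\cite{Ha}, also followed in~\cite{CJ,P}. From Joret and Lochet~\cite{JL} I take three devices: each vertex selects a fixed number of edges, the number of selections pointing at a vertex is capped, and two palettes are compared only when both are final. They select two edges per vertex, tolerate some conflicts and handle five types of bad event. We select $r+2$ edges per vertex, which lets us exclude all conflicts up to distance $r$ by one crude estimate.

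Our inductions are of the kind used to prove the Local Lemma, in the form developed by Bernshteyn~\cite{Be} and Rosenfeld~\cite{R}; see also~\cite{WW}. It is remarked in~\cite{JL} that Bernshteyn's method can replace entropy compression there. Both inductions are written out in full below.

\subsection*{Notation}

We write $d(v)$ for the degree of $v$ in $G$, $N(v)$ for its neighbourhood, and $N[v]=N(v)\cup\{v\}$. We abbreviate $U\cup\{x\}$ to $U+x$. The number of vertices close to $v$ is at most
\begin{equation}\label{ball}
d(v)\sum_{i=0}^{r-1}(\Delta-1)^i\le d(v)\Delta^{r-1}\le\Delta^r.
\end{equation}
We use the standard estimates $\binom nj\le(en/j)^j$ and, for $n\ge j$, $\binom nj\ge(n/j)^j$.

\section{Proof of Theorem~\ref{main}}

Fix a proper total colouring of $G$ with $\chi''(G)$ colours. The hypotheses give $\delta\ge k$. Independently for each vertex $v$, choose a uniformly random set $F_v$ of $k$ edges at $v$. Say that $v$ \emph{points at} $w$ if $vw\in F_v$. Let $H$ be the graph of all chosen edges, and let $R(v)$ be what remains of the palette of $v$ when the edges of $H$ are uncoloured. For $U\subseteq V$, let $A_U$ be the event that
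\begin{itemize}
\item[(a)] no vertex of $G$ is pointed at by more than $m$ vertices of $U$, and
\item[(b)] $R(u)\ne R(v)$ for all close $u,v$ with $N[u]\cup N[v]\subseteq U$.
\end{itemize}

It suffices to show that $\Pr(A_V)>0$. Indeed, if $A_V$ holds then $H$ has maximum degree at most $k+m$, so by Vizing's theorem we can recolour its edges properly with $k+m+1$ new colours. The old colours in the palette of $v$ then form the set $R(v)$, so close vertices have different palettes.

The event $A_U$ depends only on the sets $F_u$ with $u\in U$, and it implies $A_{U'}$ for every $U'\subseteq U$. Since $\Pr(A_\emptyset)=1$, it is enough to prove that
\begin{equation}\label{half}
\Pr(A_{U+x})\ge\tfrac12\Pr(A_U)\qquad\text{for all }U\subseteq V\text{ and }x\in V\setminus U.
\end{equation}
We use induction on $|U|$. Put $p=\Pr(A_U)$. Repeated use of the induction hypothesis gives
\begin{equation}\label{forget}
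\Pr(A_{U\setminus W})\le2^{|W|}p\qquad\text{for all }W\subseteq U.
\end{equation}
There are two ways in which $A_U$ can hold while $A_{U+x}$ fails. We show that each has probability at most $p/4$, which proves~\eqref{half}.

\medskip\noindent
\textbf{Case 1: $A_U$ holds and (a) fails for $U+x$.}
Then there are a vertex $w\in N(x)$ and an $m$-set $W\subseteq U\cap N(w)$ such that $x$ and all vertices of $W$ point at $w$. For fixed $w$ and $W$, this has probability at most $(k/d(x))(k/\delta)^m$. It is independent of $A_{U\setminus W}$, which also holds. Sum over $w$ and $W$, and use \eqref{forget} and $k\Delta/\delta\le m/7$. The probability of Case~1 is at most
\[
k\binom{\Delta}{m}\Bigl(\frac k\delta\Bigr)^m2^mp
\le k\Bigl(\frac{2ek\Delta}{m\delta}\Bigr)^mp
\le k\Bigl(\frac{2e}{7}\Bigr)^{7k}p
\le\frac{k}{5^k}\,p\le\frac p4 .
\]

\noindent
\textbf{Case 2: $A_U$ holds, (a) holds for $U+x$, and (b) fails for $U+x$.}
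Then $R(u)=R(v)$ for some close pair with $x\in N[u]\cup N[v]\subseteq U+x$. One of $u,v$ lies in $N[x]$, so by~\eqref{ball} there are at most $(\Delta+1)\Delta^r\le2\Delta^{r+1}$ possible pairs. Fix one, named so that $u\ne x$; thus $u\in U$. By~(a) and $N(u)\subseteq U+x$, a failure at this pair implies the event
\[
B:\qquad R(u)=R(v)\quad\text{and}\quad H\text{ has at most }k+m\text{ edges at }u.
\]

Condition on all the sets $F_y$ with $y\ne u$. This decides whether $A_{U\setminus\{u\}}$ holds. It leaves at most two possible values of $R(v)$, because $F_u$ can affect $R(v)$ only through the edge $uv$. If $B$ holds, the value of $R(v)$ determines the edges of $H$ at $u$: as the colouring is proper, they are exactly the edges at $u$ whose colours are not in $R(v)$. There are at most $k+m$ of them, and $F_u$ is a subset of them. Hence at most $2\cdot2^{k+m}$ of the $\binom{d(u)}k\ge(\varepsilon\Delta/k)^k$ values of $F_u$ make $B$ hold. By~\eqref{forget},
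\[
\Pr(B\cap A_U)\le\Pr(B\cap A_{U\setminus\{u\}})\le\frac{2^{k+m+1}}{(\varepsilon\Delta/k)^k}\cdot2p .
\]
Sum over the pairs and recall that $k=r+2$. The probability of Case~2 is at most
\[
2\Delta^{r+1}\cdot\frac{2^{k+m+2}}{(\varepsilon\Delta/k)^k}\,p
=\frac{2^{k+m+3}(k/\varepsilon)^k}{\Delta}\,p\le\frac p4 .
\]
This completes the proof of Theorem~\ref{main}, and hence of Theorem~\ref{A}.\qed

\section{Proof of Theorem~\ref{second}}

This section is independent of the previous one. A vertex of small degree has few ways to select edges, so we now fix the elements to be recoloured in advance and vary their new colours instead. To fix them we use a standard consequence of Vizing's theorem.

\begin{lemma}\label{split}
For every integer $s\ge1$, the edges of any graph can be labelled with $s+1$ labels so that, at every vertex $v$, each label occurs at most $\lceil d(v)/s\rceil$ times and any two labels together occur at least $\lfloor d(v)/s\rfloor$ times.
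\end{lemma}

\begin{proof}
Split each vertex $v$ into $\lceil d(v)/s\rceil$ vertices of degree at most $s$, of which $\lfloor d(v)/s\rfloor$ have degree exactly $s$. Properly colour the edges of the resulting simple graph with $s+1$ labels. A vertex of degree $s$ misses only one label.
\end{proof}

\subsection*{The elements to be recoloured}

Put $s=\lceil\Delta^{r/(r+1)}\rceil$ and $b=4(r+1)s$. Then $s^2\ge\Delta$, $s^{r+1}\ge\Delta^r$ and $s^r\ge\Delta^{r-1}$. Since $(r+1)!\le(r+1)^r$, it follows that
\begin{equation}\label{num}
(r+1)!\,\Delta^r\le(b/4)^{r+1}\qquad\text{and}\qquad(r+1)!\,\Delta^{r-1}\le(b/4)^r.
\end{equation}
Call a vertex \emph{small} if its degree is less than $b$. Let $H$ be the graph formed by two label classes from Lemma~\ref{split}. Its maximum degree is at most $2s$, and each vertex that is not small meets at least $b/s\ge r+2$ of its edges. Let $T(v)$ consist of $v$ and the edges at $v$, and put
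\[
F=E(H)\cup\bigcup_{v\text{ small}}T(v).
\]
Whether or not $v$ is small, $|F\cap T(v)|\ge r+2$ whenever $d(v)\ge r+1$.

Take a proper total colouring with $\chi''(G)$ colours and uncolour $F$. Introduce two disjoint sets of $3b$ new colours each. Edges of $H$ may use the first set. The other elements of $F$ may use the second set and all the old colours, which is more than $\Delta+3b$ colours in total.

An edge of $H$ is adjacent to fewer than $4s\le b$ edges of $H$. Any other element of $F$ is a small vertex or an edge with a small end, so it is adjacent or incident to at most $\Delta+b$ elements. Thus \emph{every element of $F$ has at least $2b$ permitted colours that keep the colouring proper}, whichever permitted colours the other elements have received.

\subsection*{Counting the recolourings}

For $A\subseteq F$, an \emph{$A$-colouring} gives each element of $A$ a permitted colour, keeps the old colours outside $F$, and leaves $F\setminus A$ uncoloured. Let $S(v)$ be the set of colours appearing on $T(v)$. Call the colouring \emph{good} if it is proper and $S(u)\ne S(v)$ for every close pair $u,v$ whose symmetric difference $T(u)\triangle T(v)$ is fully coloured.

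The only possible common element of $T(u)$ and $T(v)$ is the edge $uv$. In a proper colouring, uncolouring $uv$ does not change whether $S(u)=S(v)$. So uncolouring elements of $F$ preserves goodness. Let $g(A)$ be the number of good $A$-colourings. Each $T(u)\triangle T(v)$ meets $F$, so $g(\emptyset)=1$. We prove by induction on $|A|$ that
\begin{equation}\label{grow}
g(A+z)\ge b\,g(A)\qquad\text{for all }A\subseteq F\text{ and }z\in F\setminus A.
\end{equation}
This gives $g(F)>0$, and hence $\chi''_{a,r}(G)\le\chi''(G)+6b$, the first inequality of the theorem.

The good $A$-colourings have at least $2b\,g(A)$ proper extensions to $z$. An extension that is not good is \emph{spoiled} by some close pair $(u,v)$, meaning that $z\in T(u)\setminus T(v)$, the set $T(u)\triangle T(v)$ is fully coloured, and $S(u)=S(v)$.

Fix a pair $(u,v)$ that spoils some extension, and a set $W\subseteq F\cap(T(u)\setminus T(v))$ containing $z$. Then $W\subseteq A+z$. Put $j=|W|$. Uncolouring $W$ in an extension spoiled by $(u,v)$ leaves a good $(A\setminus W)$-colouring. This colouring determines the set $S(v)=S(u)$ of the extension, and hence the set of $j$ colours that were on $W$. By the induction hypothesis, the number of extensions spoiled by $(u,v)$ is therefore at most
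\begin{equation}\label{spoil}
j!\,g(A\setminus W)\le j!\,b^{1-j}g(A).
\end{equation}
Now fix $u$ and sum~\eqref{spoil} over $v$, using \eqref{ball} and~\eqref{num}.
\begin{itemize}
\item If $d(u)\ge r+1$, we can take $j=r+1$ for every $v$. The sum is at most
\[
\Delta^r(r+1)!\,b^{-r}g(A)\le\tfrac b2\,g(A).
\]
This is the only case needed for Theorem~\ref{B}.
\item If $r-1\le d(u)\le r$, then $T(u)\subseteq F$ and $|T(u)|\ge r$. Take $j=1$ for the at most $r$ neighbours of $u$, and $j=r$ for the at most $r\Delta^{r-1}$ other vertices close to $u$. The sum is at most
\[
\bigl(r+r\Delta^{r-1}r!\,b^{1-r}\bigr)g(A)\le\bigl(\tfrac b4+\tfrac b4\bigr)g(A)=\tfrac b2\,g(A).
\]
\end{itemize}
At most two vertices $u$ have $z\in T(u)$. So at most $b\,g(A)$ extensions are spoiled, which proves~\eqref{grow}.

\subsection*{The second inequality}

Since $r\ge2$, it remains to see that $\chi''(G)\le\Delta+O(\Delta^{2/3})$. This is much weaker than the theorem of Molloy and Reed. The original proof of Theorem~\ref{B} does not use that theorem, however, so we include a direct argument. It is a deterministic version of the random labelling in~\cite[Section 3.1]{P}.

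Let $t=\lceil\Delta^{1/3}\rceil+3$. Group the classes of a greedy vertex colouring into sets $V_1,\dots,V_t$, each a union of at most $\lceil(\Delta+1)/t\rceil$ classes. For all $i\le j$, apply Lemma~\ref{split} with parameter $t-3$ to the edges with one end in $V_i$ and the other in $V_j$, using $t-2$ labels from $\{1,\dots,t\}\setminus\{i,j\}$.

The edges labelled $\ell$ have no end in $V_\ell$ and form a graph of maximum degree at most $\Delta/(t-3)+t$. By Vizing's theorem, one set of at most $\Delta/(t-3)+t+1$ colours suffices for both these edges and the vertices of $V_\ell$. Using disjoint colour sets for different $\ell$ gives
\[
\chi''(G)\le t\Bigl(\frac{\Delta}{t-3}+t+1\Bigr)=\Delta+O(\Delta^{2/3}).
\]
This completes the proof of Theorem~\ref{second}, and hence of Theorem~\ref{B}.\qed

\medskip\noindent
\textbf{Remark.} Przyby{\l}o~\cite{P} conjectured that $\chi''_{a,r}(G)\le\Delta+O_r(1)$ as soon as $\delta$ exceeds a constant depending only on $r$. The arguments here do not settle that conjecture.

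\end{document}
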